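\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Sharp Ranges for the Signs of Derivatives of\\ R\'enyi Entropy along the Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the orders $\alpha$ for which the time derivatives of R\'enyi entropy
along the one-dimensional heat flow have alternating signs for all initial
densities. We show that the third derivative is always nonnegative if and only
if $\beta_0\le\alpha\le2$, where $\beta_0\approx0.389$ is the real root of
$9x^3-12x^2+29x-10$. The fourth derivative is always nonpositive if and only if
$\alpha$ lies in an interval $[a_4,b_4]$, whose endpoints satisfy
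$0.9<a_4<0.918$ and $1.904<b_4<1.94$. The ranges previously known were the
sufficient ones $[\beta_0,1.76]$ and $[0.93,1.76]$ of Wu, Yu, and Guo. Our
results answer their question on the structure of these ranges for all
derivatives up to the fourth, and have analogues for Tsallis entropy. The proofs
combine a comparison principle between different orders, sums of squares, and
periodic test functions that nearly annihilate the squares.
\end{abstract}

\section{Introduction}

Let $X$ be a real random variable with a density, let $Z$ be an independent
standard Gaussian, and put $X_t:=X+\sqrt t\,Z$. The density $p(x,t)$ of $X_t$
solves $\partial_tp=\frac12\partial_x^2p$. For $\alpha\in(0,\infty)\setminus\{1\}$,
its R\'enyi and Tsallis entropies are
\[
h_\alpha(p):=\frac{1}{1-\alpha}\log\int p^\alpha dx,\qquad
\hat h_\alpha(p):=\frac{1}{1-\alpha}\Big(\int p^\alpha dx-1\Big).
\]
At $\alpha=1$ both are defined as the Shannon entropy. We consider the inequality
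\begin{equation}\label{eq:sign}
(-1)^{k-1}\frac{\partial^kh_\alpha(p)}{\partial t^k}\ge0 .
\end{equation}
Denote by $A_k$ the set of $\alpha\in(0,\infty)$ for which \eqref{eq:sign} holds
for every $X$, on every open interval of times on which the entropy is finite.
Define $\hat A_k$ in the same way with $\hat h_\alpha$ in place of $h_\alpha$.

For Shannon entropy, the cases $k=1,2$ are classical \cite{McKean,Costa}. Cheng
and Geng \cite{CG} proved the cases $k=3,4$ and conjectured \eqref{eq:sign} for
all $k$. Gu and Sellke \cite{GS} disproved this at $k=5$. Thus $k\le4$ is the
full initial range of derivatives for which the Shannon inequality is available
to be generalized. Hung \cite{Hung} showed that $(0,3]\subset\hat A_2$ and
$[\beta_0,2]\subset\hat A_3$, where $\beta_0\approx0.389$ is the real root of
$9x^3-12x^2+29x-10$. For R\'enyi entropy, Wu, Yu, and Guo
\cite[Theorem 1]{WYG} proved that
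\begin{equation}\label{eq:WYG}
A_1=(0,\infty),\qquad(0,3]\subset A_2,\qquad[\beta_0,1.76]\subset A_3,\qquad
[0.93,1.76]\subset A_4 .
\end{equation}
They also proved $[0.93,2]\subset\hat A_4$, and used a two-point distribution to
see that $8\notin A_2$, $5\notin A_3$, and $4\notin A_4$. Later work has
concentrated on the second derivative. Sun \cite{Sun} proved concavity of Tsallis
entropy for $\alpha\in[1,3]$ in all dimensions and showed that the endpoint $3$
is sharp. Wu and Yu \cite{WY} proved concavity of R\'enyi entropy for
$\alpha\in[1,2]$ in all dimensions and on manifolds. To our knowledge, the last
two ranges in \eqref{eq:WYG} have not been improved.

Question 2 of \cite{WYG} can be put as follows.

\smallskip
\noindent\textbf{Question.} \emph{Is $A_k$ an interval containing $1$?}
\smallskip

We answer it for $k\le4$ and study the endpoints $a_k\le b_k$ of this interval.

\subsection{Our Contributions}
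\begin{enumerate}
\item We determine $A_3$ exactly. Its right endpoint is $2$. Its left endpoint is
the number $\beta_0$, which had appeared only as the limit of a sum-of-squares
method.
\item We prove that $A_4$ is a closed interval, enlarge its known part at both
ends, and locate the two endpoints within $0.018$ and $0.036$, respectively. We
do not obtain their exact values.
\item We show that the R\'enyi and Tsallis problems coincide for $\alpha<1$, and
we obtain the corresponding necessary and sufficient conditions for Tsallis
entropy.
\item Integration by parts and sums of squares are used as in
\cite{JM,CG,Hung,WYG}. We add two tools. The first carries linear inequalities
from one order to all larger orders up to $2$. The second turns the vanishing of
a square into a periodic counterexample. All sum-of-squares identities below are
exact and can be checked by hand.
\end{enumerate}
Table~\ref{tab:summary} compares the old and new ranges.

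\begin{table}[ht]
\centering
\caption{Orders for which the $k$-th derivative has the expected sign.}
\label{tab:summary}
\begin{tabular}{|c|c|c|c|}
\hline
Entropy & $k$ & Known sufficient range & Exact range\\ \hline\hline
R\'enyi & 2 & $(0,3]$ \cite{WYG} & $(0,3]$\\
R\'enyi & 3 & $[\beta_0,1.76]$ \cite{WYG} & $[\beta_0,2]$\\
R\'enyi & 4 & $[0.93,1.76]$ \cite{WYG} & $[a_4,b_4]$, \ $0.9<a_4<0.918$, \ $1.904<b_4<1.94$\\ \hline
Tsallis & 3 & $[\beta_0,2]$ \cite{Hung} & $[\beta_0,2]$\\
Tsallis & 4 & $[0.93,2]$ \cite{WYG} & $[a_4,2]$\\ \hline
\end{tabular}
\end{table}

\subsection{Organization}
Section~\ref{sec:main} states the results and Section~\ref{sec:prelim} collects
the tools. Sections~\ref{sec:two}--\ref{sec:four} treat the second, third, and
fourth derivatives. The two propositions needed for the fourth derivative are
proved in Sections~\ref{sec:low} and~\ref{sec:high}. The appendices contain the
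remaining proofs of the preliminary lemmas.

\section{Main Results}\label{sec:main}

\subsection{R\'enyi entropy}

\begin{thm}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item $A_2=(0,3]$.
\item $A_3=[\beta_0,2]$.
\item $A_4=[a_4,b_4]$ for some constants satisfying
\[
0.9<a_4\le\frac{100}{109}=0.9174\ldots,\qquad
1.9047\ldots=\frac{40}{21}\le b_4<1.94 .
\]
\end{enumerate}
In particular, $A_k$ is an interval containing $1$ for every $k\le4$.
\end{thm}

Statement 1 is included for completeness. Sufficiency is part of \eqref{eq:WYG},
and necessity also follows from Sun's theorem and Lemma~\ref{lem:circle} below.
Statements 2 and 3 are the new results. Besides the Shannon case $\alpha=1$,
their proofs use only one of the earlier inequalities, namely
$(1,1.76]\subset A_4$ from \eqref{eq:WYG}.

\subsection{Tsallis entropy}

\begin{thm}\label{thm:tsallis}
We have $\hat A_3=[\beta_0,2]$ and $\hat A_4=[a_4,2]$, with $a_4$ as in
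Theorem~\ref{thm:main}.
\end{thm}

Hence the two entropies have the same ranges for the second and third
derivatives, and first differ at the fourth.

\begin{rem}
No order $\alpha<1$ belongs to $A_k$ when $k\ge5$. Otherwise
Lemmas~\ref{lem:circle} and~\ref{lem:transfer} would give $(1,2]\subset\hat A_5$.
Letting $\alpha\downarrow1$ would then contradict \cite{GS}, where
\eqref{eq:sign} fails for $\alpha=1$, $k=5$, and a finite Gaussian mixture.
\end{rem}

\section{Notations and Preliminaries for Proofs}\label{sec:prelim}

We work with smooth, positive, periodic solutions $p$ of the heat equation.
Integrals are taken over one period, and a prime denotes $\partial_x$. Following
Sun \cite{Sun}, we use the substitution
\[
w:=p^{\alpha/2},\qquad\zeta:=\frac2\alpha-1,\qquad\theta:=1-\zeta .
\]
Thus $\alpha=1,2,3$ correspond to $\zeta=1,0,-\frac13$. At a given initial time,
$w$ can be any smooth, positive, periodic function. We call such a function a
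\emph{profile}. Denote
\[
v:=\frac{w'}{w},\quad a:=v',\quad b:=v'',\quad c:=v''',\quad y:=v^2,\quad
\E[F]:=\frac{\int w^2F}{\int w^2},\quad\mu_n:=\frac{\E[y^n]}{2n-1}.
\]
We write $F\equiv G$ if $\E[F]=\E[G]$ for all profiles. Integration by parts gives
$F'+2vF\equiv0$, and in particular
\begin{equation}\label{eq:ibp}
\begin{gathered}
ay^n\equiv-2\mu_{n+1},\qquad
(j+1)\,vb\,a^jy^n\equiv-(2n+1)a^{j+2}y^n-2a^{j+1}y^{n+1},\\
cF\equiv-b(F'+2vF),\qquad 2vbc\equiv-ab^2-2yb^2 .
\end{gathered}
\end{equation}
These rules suffice for all the expansions below. Put
\[
S:=\int p^\alpha,\qquad J_k:=(-\partial_t)^{k-1}\int p^{\alpha-2}(p')^2,\qquad
g_k:=\frac{J_k}{(1+\zeta)^2S}.
\]
Since $\partial_tS=-\frac12\alpha(\alpha-1)J_1$, we have
$(-\partial_t)^kS=\theta Sg_k$. Hence, for $\alpha\ne1$,
\[
(-1)^{k-1}\partial_t^k\frac{S}{1-\alpha}=(1+\zeta)Sg_k,\qquad
(-1)^{k-1}\partial_t^k\frac{\log S}{1-\alpha}=:(1+\zeta)K_k,
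\]
where $K_1=g_1$ and
\begin{equation}\label{eq:K}
\begin{gathered}
K_2=g_2-\theta g_1^2,\qquad K_3=g_3-3\theta g_1g_2+2\theta^2g_1^3,\\
K_4=g_4-\theta(4g_1g_3+3g_2^2)+12\theta^2g_1^2g_2-6\theta^3g_1^4 .
\end{gathered}
\end{equation}

The first lemma restates the derivative formulas of \cite{WYG} in these
variables. A direct proof is in Appendix~\ref{app:formulas}.

\begin{lem}\label{lem:formulas}
We have $g_1=\mu_1$, $g_2=\E[a^2]-\theta\mu_2$, and
\begin{align*}
g_3&=\E\big[b^2-(3+\zeta)a^3-3\theta a^2y\big]+\theta^2\mu_3,\\
g_4&=\E\big[c^2-(16+8\zeta)ab^2-4\theta yb^2+(13+9\zeta+2\zeta^2)a^4
+4\theta(5+\zeta)a^3y+6\theta^2a^2y^2\big]-\theta^3\mu_4 .
\end{align*}
\end{lem}

So, for a fixed profile, $g_k$ and $K_k$ are polynomials in $\zeta$ for $k\le4$.
The dilation $w(x)\mapsto w(sx)$ multiplies both by $s^{2k}$. The next lemma,
proved in Appendix~\ref{app:circle}, justifies the restriction to profiles.

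\begin{lem}\label{lem:circle}
Let $\alpha\ne1$. Then $\alpha\in A_k$ if and only if $K_k\ge0$ for all profiles,
and $\alpha\in\hat A_k$ if and only if $g_k\ge0$ for all profiles. Moreover,
$\alpha\in A_k$ implies $\alpha\in\hat A_k$.
\end{lem}

\begin{lem}\label{lem:transfer}
\begin{enumerate}
\item If $g_{k+1}\ge0$ for all profiles at some order $\alpha$, then $g_k\ge0$ for
all profiles at that order.
\item Let $0<\alpha_0<\alpha\le2$ and $\gamma_1,\dots,\gamma_k\in\mathbb R$. If
$\sum_j\gamma_jg_j\ge0$ for all profiles at the order $\alpha_0$, then the same
holds at the order $\alpha$.
\item For $k\le4$, $A_k\cap(0,1)=\hat A_k\cap(0,1)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
1) $J_k$ is nonincreasing in $t$. It tends to $0$, because $p$ converges to a
positive constant together with all its derivatives.

2) For $\alpha<2$, the beta integral gives
\[
p^{\alpha-2}=C\int_0^\infty(p+s)^{\alpha_0-2}s^{\alpha-\alpha_0-1}ds
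\]
with a constant $C>0$. Multiply by $(p')^2$, integrate in $x$, and differentiate
in $t$. This is legitimate since every time derivative of
$\int(p+s)^{\alpha_0-2}(p')^2$ is $O((1+s)^{\alpha_0-2})$. Indicating the order by
a superscript, we get
\[
J_j^{\alpha}(p)=C\int_0^\infty J_j^{\alpha_0}(p+s)\,s^{\alpha-\alpha_0-1}ds .
\]
Each $p+s$ is again a positive periodic solution, and $J_j/g_j$ is a positive
factor independent of $j$. This proves the claim for $\alpha<2$. The case
$\alpha=2$ follows by continuity.

3) Let $\alpha\in\hat A_k\cap(0,1)$. Then $\theta<0$ and $g_1,\dots,g_k\ge0$, so
every term of $K_k$ in \eqref{eq:K} is nonnegative. Both inclusions now follow
from Lemma~\ref{lem:circle}.
\end{IEEEproof}

Our counterexamples come from the following lemma, proved in
Appendix~\ref{app:test}.

\begin{lem}\label{lem:test}
Let $k\ge2$ and $\lambda,\kappa>0$. Suppose that every real root of
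$r^2-\lambda r+2\kappa$ exceeds $4/(2k-1)$. Then for each $\delta>0$ there is a
nonconstant profile with
\begin{equation}\label{eq:ode}
b+\lambda va+\kappa v^3+\delta v=0,
\end{equation}
such that $\delta^j\mu_{k-j}/\mu_k\to0$ as $\delta\downarrow0$ for $1\le j\le k-1$.
\end{lem}

For any profile satisfying \eqref{eq:ode}, the second rule in \eqref{eq:ibp}
becomes, for $j\ge1$,
\begin{equation}\label{eq:rec}
(2n+1)\E[a^{j+1}y^n]=(j\lambda-2)\E[a^jy^{n+1}]+j\kappa\E[a^{j-1}y^{n+2}]
+j\delta\E[a^{j-1}y^{n+1}].
\end{equation}
Finally, we need a positivity test for quartic expressions.

\begin{lem}\label{lem:quartic}
Let $A>0$ and $C_0:=C-B^2/(4A)$. If $C_0\ge0$ and $4C_0+7D\ge0$, then
$\E[Aa^4+Ba^3y+Ca^2y^2]+D\mu_4\ge0$ for all profiles.
\end{lem}

\begin{IEEEproof}
Pointwise, $Aa^4+Ba^3y+Ca^2y^2\ge C_0a^2y^2$. Moreover,
$(ay+\frac27y^2)^2\equiv a^2y^2-\frac47\mu_4$, so $\E[a^2y^2]\ge\frac47\mu_4$.
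\end{IEEEproof}

\section{Second-order Derivative}\label{sec:two}

By \eqref{eq:ibp},
\begin{equation}\label{eq:g2}
g_2=\E\big[(a+\tfrac23y)^2\big]+\tfrac{1+3\zeta}{9}\E[y^2]
=\E\big[(a+\tfrac13y)^2\big]+\zeta\mu_2 .
\end{equation}
Since $\E[a+\frac13y]=-\frac53g_1$, the second expression gives
\begin{equation}\label{eq:g2g1}
g_2\ge\tfrac{25}{9}g_1^2\qquad(\zeta\ge0).
\end{equation}

\begin{IEEEproof}[Proof of Statement 1 of Theorem~\ref{thm:main}]
By \eqref{eq:WYG} it remains to exclude $\alpha>3$, that is, $1+3\zeta<0$. Take
$w=u^{3/2}$ with $u=\sqrt{\delta^2+\sin^2x}$. The first expression in
\eqref{eq:g2} gives
\[
Sg_2=\tfrac94\int u(u'')^2+\tfrac{9}{16}(1+3\zeta)\int\frac{(u')^4}{u}.
\]
As $|u''|\le1+\delta^2/u^3$, the first integral stays bounded when
$\delta\downarrow0$. The second tends to infinity by Fatou's lemma. So $g_2<0$ for
small $\delta$, and Lemma~\ref{lem:circle} applies.
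\end{IEEEproof}

\section{Third-order Derivative}\label{sec:three}

For $r=0$, the identity below is the square found in \cite{WYG} with the products
of integrals removed. The parameter $r$ is what allows us to control those
products.

\begin{lem}\label{lem:third}
Let $\lambda=3+\zeta$, $\kappa=1+\zeta(1+\zeta)/6$, and
$Q=b+\lambda va+\kappa v^3$. For every real $r$,
\begin{equation}\label{eq:third}
g_3-2rg_2+r^2g_1=\E[(Q+rv)^2]+\varepsilon\,\E[y^3]+r\zeta\theta\mu_2,
\end{equation}
where
\[
\varepsilon=\frac{\zeta(36+19\zeta+14\zeta^2-5\zeta^3)}{180}
=\frac{(2-\alpha)(9\alpha^3-12\alpha^2+29\alpha-10)}{45\alpha^4}.
\]
\end{lem}

\begin{IEEEproof}
By \eqref{eq:ibp},
\begin{align*}
Q^2&\equiv b^2-\lambda a^3+(\lambda^2-2\lambda-6\kappa)a^2y
+(\kappa^2+\tfrac85\kappa-\tfrac45\lambda\kappa)y^3,\\
vQ&\equiv-a^2+(4-2\lambda+3\kappa)\mu_2 .
\end{align*}
With the given $\lambda$ and $\kappa$, Lemma~\ref{lem:formulas} turns these into
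$\E[Q^2]=g_3-\varepsilon\E[y^3]$ and $\E[vQ]=-g_2-\frac12\zeta\theta\mu_2$.
\end{IEEEproof}

The cubic $9\alpha^3-12\alpha^2+29\alpha-10$ is increasing. Hence
$\varepsilon\ge0$ if and only if $\alpha\in[\beta_0,2]$.

\begin{IEEEproof}[Proof of Statement 2 of Theorem~\ref{thm:main} and of $\hat A_3={[\beta_0,2]}$]
\emph{Necessity.} Suppose $\varepsilon<0$. At $r=\frac45$ the polynomial
$r^2-\lambda r+2\kappa$ equals $(25\zeta^2-35\zeta+18)/75>0$, and its vertex
$\lambda/2$ exceeds $1$. So its real roots, if any, exceed $\frac45$. Also
$\lambda,\kappa>0$, so Lemma~\ref{lem:test} applies with $k=3$. For the resulting
profiles $Q=-\delta v$, and \eqref{eq:third} gives
\[
g_3=\delta^2\mu_1+5\varepsilon\mu_3<0
\]
for small $\delta$. By Lemma~\ref{lem:circle}, $\alpha$ lies in neither
$\hat A_3$ nor $A_3$.

\emph{Sufficiency.} If $\varepsilon\ge0$, then $g_3\ge0$ by \eqref{eq:third}. This
settles the Tsallis case, and also the R\'enyi case for $\alpha<1$ by
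Lemma~\ref{lem:transfer}. The order $\alpha=1$ is covered by \cite{CG}. Let
$1<\alpha\le2$, so that $\zeta\ge0$ and $0<\theta\le1$, and let $w$ be
nonconstant. Taking $r=g_2/g_1>0$ in \eqref{eq:third} yields $g_1g_3\ge g_2^2$.
(For $\alpha=1$ this is the log-convexity of Fisher information proved in
\cite{LNW}.) Therefore, by \eqref{eq:g2g1},
\[
g_1K_3\ge(g_2-\theta g_1^2)(g_2-2\theta g_1^2)\ge0 ,
\]
and $\alpha\in A_3$ by Lemma~\ref{lem:circle}.
\end{IEEEproof}

\section{Fourth-order Derivative}\label{sec:four}

The two endpoints are handled by the following propositions, whose proofs are
deferred to Sections~\ref{sec:low} and~\ref{sec:high}.

\begin{prop}\label{prop:low}
If $\alpha=100/109$, then $g_4\ge0$ for all profiles. If $\alpha=0.9$, then
$g_4<0$ for some profile.
\end{prop}

\begin{prop}\label{prop:high}
\begin{enumerate}
\item If $\zeta\in[0.05,0.15]$, then $K_4\ge0$ for all profiles.
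\item Fix a profile. If $\zeta\in[0.03,0.05]$ and $K_4<0$, then
$\partial_\zeta K_4>0$.
\item There is a profile for which $K_4<0$ for all $\zeta\in[0,0.031]$.
\end{enumerate}
\end{prop}

\begin{IEEEproof}[Proof of Statement 3 of Theorem~\ref{thm:main} and of $\hat A_4={[a_4,2]}$]
The set of orders at which $g_4\ge0$ for all profiles is closed in $(0,\infty)$.
It is contained in $(0,2]$ by Lemma~\ref{lem:transfer} and
Section~\ref{sec:three}. By Lemma~\ref{lem:transfer} again, it contains
$[\alpha_0,2]$ as soon as it contains $\alpha_0$. By Proposition~\ref{prop:low},
it is therefore an interval $[a_4,2]$ with $0.9<a_4\le100/109$. Together with
\cite{CG} for $\alpha=1$, this gives
\[
\hat A_4=[a_4,2],\qquad A_4\cap(0,1]=[a_4,1],\qquad A_4\subset(0,2].
\]

The interval $\zeta\in[0.05,0.15]$ corresponds to $\alpha\in[40/23,40/21]$, and
$40/23<1.76$. So Proposition~\ref{prop:high} and \eqref{eq:WYG} give
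$[1,40/21]\subset A_4$.

Let $\mathcal N$ be the set of $\zeta\in[0,0.05]$ at which some profile has
$K_4<0$. It is relatively open, contains $[0,0.031]$, and does not contain $0.05$.
Suppose that a profile has $K_4<0$ at $\zeta_*\in[0.03,0.05]$. Then $K_4<0$ on
$[0.03,\zeta_*]$. Indeed, to the right of a last zero in this interval $K_4$ would
be negative and increasing, which is impossible. Hence $\mathcal N=[0,\zeta_4)$
with $0.031<\zeta_4\le0.05$. The statement follows with $b_4=2/(1+\zeta_4)$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:low}}\label{sec:low}

All decimals in the identities of this section and the next are exact.

\subsection{Case of $\alpha=100/109$}
Here $\zeta=1.18$, and Lemma~\ref{lem:formulas} reads
\[
g_4\equiv c^2-25.44ab^2+0.72yb^2+26.4048a^4-4.4496a^3y+0.1944a^2y^2+0.005832\mu_4 .
\]
Let $L=c+5.76vb+4.92a^2+10.89ay+1.66y^2$ and $M=vb-0.018a^2+5.115ay+2.03y^2$. By
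\eqref{eq:ibp},
\begin{align*}
L^2&\equiv c^2-25.44ab^2-0.1224yb^2+26.3936a^4+8.6128a^3y+3.8977a^2y^2-3.0876\mu_4,\\
M^2&\equiv yb^2+0.012324a^4-15.50514a^3y-4.439855a^2y^2+3.5525\mu_4 .
\end{align*}
Consequently,
\[
g_4-L^2-0.8424M^2\equiv0.0008182624a^4-0.000870064a^3y+0.036833852a^2y^2+0.100806\mu_4 .
\]
The right side has nonnegative mean by Lemma~\ref{lem:quartic}.

\subsection{Case of $\alpha=0.9$}
Apply Lemma~\ref{lem:test} with $k=4$, $\lambda=5$, and $\kappa=9/4$. The roots
$(5\pm\sqrt7)/2$ exceed $4/7$. By \eqref{eq:rec} and induction on $j$, each
$\E[a^jy^n]$ with $j+n=l\ge1$ is a fixed linear combination of
$\mu_l,\delta\mu_{l-1},\dots,\delta^{l-1}\mu_1$. So all terms containing $\delta$
below are $o(\mu_4)$ as $\delta\downarrow0$, and \eqref{eq:rec} gives
\[
\mu_4^{-1}\E\big[(y^4,\ ay^3,\ a^2y^2,\ a^3y,\ a^4)\big]\to(7,\ -2,\ 1.95,\ 2.2,\ 41.7625).
\]
From \eqref{eq:ode},
\[
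b^2=y(5a+2.25y+\delta)^2,\qquad c=-5a^2+18.25ay+11.25y^2+\delta(5y-a).
\]
Hence $\mu_4^{-1}\E[(c^2,\,ab^2,\,yb^2)]\to(1137.346875,\ 88.75,\ 39.1875)$, and
Lemma~\ref{lem:formulas} yields
\[
g_4/\mu_4\to9.646875+63.1375\,\theta+86.425\,\theta^2-\theta^3 .
\]
For $\alpha=0.9$ we have $\theta=-2/9$, and the limit is less than $-0.1$.

\section{Proof of Proposition~\ref{prop:high}}\label{sec:high}

We first separate from $K_4$ a part that is linear in the $g_k$. We then bound
this part by sums of squares.

\subsection{Reduction to a linear functional}
Define
\[
\Delta:=g_3-2g_2+g_1,\qquad
\Phi:=(g_4-2g_3+g_2)+0.6\Delta=g_4-1.4g_3-0.2g_2+0.6g_1 .
\]
By Lemma~\ref{lem:third}, $\Delta\ge0$ for $\zeta\in[0,1]$.

Let $\zeta\in[0.03,0.15]$ and let $w$ be nonconstant. After a dilation we may
assume $g_1=g_2=:Y$ at this value of $\zeta$. Then $Y\le0.36$ by \eqref{eq:g2g1},
so $m:=\theta Y<0.35$. The normalization also gives
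\begin{equation}\label{eq:constraint}
\E[a^2]=\mu_1+\theta\mu_2\le\mu_1+0.97\mu_2 .
\end{equation}
Substituting $g_1=g_2=Y$ in \eqref{eq:K}, we find
\begin{equation}\label{eq:Ksplit}
K_4=\Phi+(1.4-4m)\Delta+R,\qquad R:=Y(1-m)(1-6m+6m^2).
\end{equation}
Let $m_0:=(3-\sqrt3)/6=0.21132\ldots$. If $m\le m_0$, then $R\ge0$. The maximum
of $6m(1-m)(1-m_0-m)$ on $[0,0.35]$ is $0.616\ldots$. So, if $m>m_0$,
\begin{equation}\label{eq:R}
R=-6m(1-m)(1-m_0-m)\Big(Y-\frac{m_0}{\theta}\Big)\ge-0.625\Big(Y-\frac{m_0}{\theta}\Big).
\end{equation}

\subsection{Sums of squares}
Put
\[
q:=\frac{w'''+w'}{w}=b+v(3a+y+1),\qquad P:=\frac{w''''+w''}{w}=q'+vq .
\]
At $\zeta=0$ we have $p=w$ and $g_k=\E[(w^{(k)}/w)^2]$. So $\Delta=\E[q^2]$ and
$\Phi=\E[P^2+0.6q^2]$ there. Expanding Lemma~\ref{lem:formulas} in powers of
$\zeta$ and using \eqref{eq:ibp} gives
\begin{align}
\Delta&=\E[q^2]+\zeta\,\E\big[a^2y+2vq(a+\tfrac13y)\big]+\zeta^2\mu_3,\label{eq:Delta}\\
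\Phi&=\E[P^2+0.6q^2]+\zeta\,\mathcal U+\zeta^2(\mathcal V-1.4\mu_3)+\zeta^3\mu_4,\label{eq:Phi}
\end{align}
where
\begin{align*}
\mathcal U&:=\E\big[(4y-8a)q^2-7a^4+36a^3y+48a^2y^2-6.6a^3+51.8a^2y\big]
-25\mu_4-53.2\mu_3-28.2\mu_2,\\
\mathcal V&:=\E[2a^4-4a^3y+6a^2y^2]-3\mu_4
=\E\big[2(a^2-ay-\tfrac14y^2)^2+5a^2y^2\big]-\tfrac{15}{8}\mu_4 .
\end{align*}
Since $\E[a^2y^2]\ge\frac47\mu_4$, we have $\mathcal V\ge0$. The dependence on
$\zeta$ will be reduced to the two fixed functionals
\begin{align*}
\mathcal F_1&:=\E[20P^2+12q^2]+\mathcal U+0.05\mathcal V-0.07\mu_3,\\
\mathcal F_2&:=\E[20P^2+12q^2]+3\mathcal U+0.16\mathcal V-0.63\mu_3 .
\end{align*}

\begin{lem}\label{lem:sos}
Every profile satisfies $\mathcal F_2\ge0$. If moreover
$\E[a^2]\le\mu_1+0.97\mu_2$, then
\[
\mathcal F_1\ge12.5(\mu_1-0.222),\qquad\mathcal F_2\ge12.5(\mu_1-0.222)+1.5\mu_2 .
\]
\end{lem}

\begin{IEEEproof}
We subtract from $\mathcal F_1$ or $\mathcal F_2$ a nonnegative quantity
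\[
\Sigma:=\E\Big[20\Big(P+\frac{H}{20}\Big)^2+12\Big(q+\frac{vG}{20}\Big)^2+W\Big],
\]
with the following three choices of $(H,G,W)$:
\begin{align*}
H_1&=1.68vq+1.58a^2-1.54ay-1.42y^2+0.78y,\qquad G_1=2a-2.75y+2.5,\\
W_1&=0.38(a^2+1.4ay+0.45y^2-5a-0.1y-2.7)^2+0.1y(a-1.25y+1.2)^2;\\[3pt]
H_2&=4.8vq+4.8a^2-4.35ay-4.15y^2-3y,\qquad G_2=2-4.6y,\\
W_2&=0.7(a^2+0.6ay+0.15y^2-3a-1.95)^2;\\[3pt]
H_3&=4.8vq+4.8a^2-4.35ay-4.15y^2-5.1y,\qquad G_3=-2y,\qquad W_3=0 .
\end{align*}
The cross terms are evaluated by the following consequences of \eqref{eq:ibp}:
\begin{align*}
vqP&\equiv-\tfrac12aq^2,\\
a^2P&\equiv-2aq^2-\tfrac53a^4+\tfrac{26}3a^3y+9a^2y^2-a^3+9a^2y-4\mu_4-8\mu_3-4\mu_2,\\
ayP&\equiv-yq^2+\tfrac23a^4-\tfrac{23}3a^3y-3a^2y^2-5a^2y+\mu_4+4\mu_3+3\mu_2,\\
y^2P&\equiv6a^3y-3a^2y^2+3\mu_4+3\mu_3,\\
yP&\equiv a^3-a^2y+\mu_3+\mu_2,\\
(j+1)\,vq\,a^jy^n&\equiv-(2n+1)a^{j+2}y^n+(3j+1)a^{j+1}y^{n+1}+(j+1)a^jy^{n+1}(y+1).
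\end{align*}
In each case the terms in $P^2$, $q^2$, $aq^2$, and $a^3$ cancel. The remaining
coefficients are as follows.
\[
\begin{array}{c|rrr}
&\mathcal F_1-\Sigma_1&\mathcal F_2-\Sigma_2&\mathcal F_2-\Sigma_3\\ \hline
\E[yq^2]&0.77888&2.148&2.148\\ \hline
\E[a^4]&0.00366&0.036&0.736\\
\E[a^3y]&0.01188&0&0.84\\
\E[a^2y^2]&0.17818&0.055875&0.517875\\
\mu_4&-0.08407&0.028375&-0.113375\\ \hline
\E[a^2y]&0.00044&0.276&0.9\\
\mu_3&0.048375&0.885&0.0525\\ \hline
\E[a^2]&-4.448&-1.17&0\\
\mu_2&4.32632&2.6385&0.7425\\
\mu_1&16.9833&13.86&0\\
1&-2.7702&-2.66175&0
\end{array}
\]
The first and third blocks of rows contribute nonnegative terms. So does the
second block, by Lemma~\ref{lem:quartic}, where $C_0$ exceeds $0.168$, $0.055$,
and $0.278$ in the three columns. The last column now gives $\mathcal F_2\ge0$.
Under the additional assumption, the last block gives
\[
\mathcal F_1\ge0.01176\mu_2+12.5353\mu_1-2.7702,\qquad
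\mathcal F_2\ge1.5036\mu_2+12.69\mu_1-2.66175 .
\]
These imply the stated bounds.
\end{IEEEproof}

\subsection{Proof of Statement 1}
Let $\zeta\in[0.05,0.15]$ and write $20\zeta=1+2s$ with $s\in[0,1]$. Then
$20\zeta^2\ge0.05+0.11s$ and $28\zeta^2\le0.07+0.56s$. Since
$\mathcal V,\mu_3,\mu_4\ge0$, \eqref{eq:Phi} gives
\begin{equation}\label{eq:interp}
20\Phi\ge(1-s)\mathcal F_1+s\mathcal F_2 .
\end{equation}
In particular, $\Phi\ge0$ for all profiles at $\zeta=0.15$. By
Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:Phipos}
\Phi\ge0\quad\text{for all profiles and all }\zeta\in[0,0.15].
\end{equation}
Now normalize $g_1=g_2=Y$. If $m\le m_0$, every term in \eqref{eq:Ksplit} is
nonnegative. Let $m>m_0$. By \eqref{eq:constraint}, \eqref{eq:interp}, and
Lemma~\ref{lem:sos}, $\Phi\ge0.625(Y-0.222)$. Combining this with \eqref{eq:R} and
$\theta\le0.95$, we obtain
\[
K_4\ge0.625\,(m_0/\theta-0.222)>0 .
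\]

\subsection{Proof of Statement 2}
Let $\zeta\in[0.03,0.05]$ and $K_4<0$. A dilation changes neither the hypothesis
nor the conclusion, so we normalize $g_1=g_2=Y$ at this $\zeta$. By
\eqref{eq:Ksplit} and \eqref{eq:Phipos}, $m>m_0$. Put $d:=0.15-\zeta\in[0.1,0.12]$.
We show that $K_4+d\,\partial_\zeta K_4>0$, which suffices.

We have $\partial_\zeta g_1=0$ and $\partial_\zeta g_2=\mu_2$. Differentiating
\eqref{eq:K}, and only then substituting $g_1=g_2=Y$, gives
\begin{equation}\label{eq:dK}
\partial_\zeta K_4=\partial_\zeta\Phi+(1.4-4m)\partial_\zeta\Delta
+(3-14m+12m^2)\mu_2+4Y\Delta+(7-24m+18m^2)Y^2 .
\end{equation}
The operator $1+d\,\partial_\zeta$ sends $\zeta$ to $0.15$, sends $\zeta^2$ to
$z:=0.3\zeta-\zeta^2\in[0.0081,0.0125]$, and sends $\zeta^3$ to a positive number.
So \eqref{eq:Phi}, \eqref{eq:constraint}, and Lemma~\ref{lem:sos} give
\[
\Phi+d\,\partial_\zeta\Phi\ge\mathcal F_2/20\ge0.625(Y-0.222)+0.075\mu_2 .
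\]
Similarly, by \eqref{eq:Delta} and $y(a+\frac13y)^2\equiv a^2y-\frac79\mu_3$,
\[
\Delta+d\,\partial_\zeta\Delta=\E\big[\big(q+0.15\,v(a+\tfrac13y)\big)^2\big]
+0.1275\,\E[a^2y]+(0.0175+z)\mu_3\ge0 .
\]
For $m\le0.35$ we have $3-14m+12m^2\ge-0.43$ and $7-24m+18m^2\ge0.8$. Also
$Y\ge m>0.21$ and $\theta\le0.97$. Thus \eqref{eq:Ksplit}, \eqref{eq:R}, and
\eqref{eq:dK} yield
\begin{align*}
K_4+d\,\partial_\zeta K_4
&\ge0.625\,(m_0/\theta-0.222)+(0.075-0.43d)\mu_2+0.8\,d\,Y^2\\
&\ge-0.0026+0.0035>0 .
\end{align*}

\subsection{Proof of Statement 3}
Take $w=1+\sqrt{1-\sigma^2}\cos x$ with $0<\sigma<1$. Then $q=P=0$, so
\eqref{eq:ode} holds with $(\lambda,\kappa,\delta)=(3,1,1)$. By \eqref{eq:rec},
\[
\E[a^2y^n]=\mu_{n+1}+\mu_{n+2},\qquad\E[a^3y^n]=0,\qquad
\E[a^4]=3(\mu_2+2\mu_3+\mu_4).
\]
Inserting these into Lemma~\ref{lem:formulas}, \eqref{eq:Delta}, and
\eqref{eq:Phi}, we get
\begin{gather*}
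g_2=\mu_1+\zeta\mu_2,\qquad g_3=\mu_1+3\zeta\mu_2+\zeta(1+\zeta)\mu_3,\\
g_4=\mu_1+\zeta\big[(7+6\zeta)\mu_2+6(1+3\zeta)\mu_3+(2+9\zeta+\zeta^2)\mu_4\big].
\end{gather*}
We have $(w')^2=2w-w^2-\sigma^2$. By Laplace's integral for the Legendre
polynomials $\mathsf P_n$, the average of $w^{-n-1}$ over a period is
$\sigma^{-n-1}\mathsf P_n(1/\sigma)$. It follows that
\[
(3-\sigma^2)(\mu_1,\mu_2,\mu_3,\mu_4)=\Big(1-\sigma^2,\ (1-\sigma)^2,\
\frac{(1-\sigma)^3}{\sigma},\ \frac{(1-\sigma)^4(1+4\sigma)}{4\sigma^3}\Big).
\]
For $\sigma=5/9$ this reads $109(\mu_1,\mu_2,\mu_3,\mu_4)=(28,\,8,\,6.4,\,7.424)$.
Then \eqref{eq:K} is a cubic in $\zeta$. Rounding its coefficients upward, we get
\[
109K_4\le-3.02+86.6\,\zeta+267\,\zeta^2+25\,\zeta^3\qquad(\zeta\ge0).
\]
The right side is less than $-0.07$ on $[0,0.031]$.

\appendices

\section{Proof of Lemma~\ref{lem:formulas}}\label{app:formulas}

The formula for $g_1$ is immediate. The heat equation gives
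$2\partial_t\log w=a+(1+\zeta)y$. Differentiating this in $x$, we find that a
polynomial $F(v,a,b)$ satisfies
\[
\partial_tF=\tfrac12F''+(1+\zeta)\big(vF'+a^2F_a+3abF_b\big)-\tfrac12\mathcal H_F .
\]
Here subscripts on $F$ are partial derivatives, and $\mathcal H_F$ is the Hessian
quadratic form of $F$ evaluated at the vector $(a,b,c)$. Since $F''\equiv-2vF'$
and $vF'\equiv-(a+2y)F$, we obtain $\partial_t\int w^2F=S\,\E[\mathcal DF]$, where
\[
\mathcal DF:=\theta(a+y)F+(1+\zeta)(a^2F_a+3abF_b)-\tfrac12\mathcal H_F .
\]
Thus $g_k=\E[F]$ for all profiles implies $g_{k+1}=-\E[\mathcal DF]$. By
\eqref{eq:ibp},
\begin{align*}
\mathcal Dy&\equiv\tfrac13\theta y^2-a^2,&
\mathcal D(a^2)&\equiv(3+\zeta)a^3+\theta a^2y-b^2,\\
\mathcal D(y^2)&\equiv\tfrac35\theta y^3-6a^2y,&
\mathcal D(b^2)&\equiv(7+5\zeta)ab^2+\theta yb^2-c^2,\\
\mathcal D(y^3)&\equiv\tfrac57\theta y^4-15a^2y^2,&
\mathcal D(a^3)&\equiv(4+2\zeta)a^4+\theta a^3y-3ab^2,
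\end{align*}
and
$\mathcal D(a^2y)\equiv\frac13a^4+(\frac{17}3+\zeta)a^3y+\theta a^2y^2-yb^2$.
Three applications of the recursion give the lemma.

\section{Proof of Lemma~\ref{lem:circle}}\label{app:circle}

On the line, the entropies are smooth in $t$ on open intervals where they are
finite \cite[Lemma 1]{WYG}. The $k$-th derivative of a smooth function has a given
sign on an interval if and only if all its $k$-th forward differences do. Hence
this property passes to smooth pointwise limits. It is also unaffected, for both
entropies, by multiplying the initial density by a positive constant.

\emph{From periodic solutions to the line.} For a heat flow $p$ on the line and
$\ell\ge1$, the sum $p_\ell(x,t):=\sum_{n\in\mathbb Z}p(x+n\ell,t)$ is a smooth,
positive, periodic solution for $t>0$. Moreover,
\[
\int_{-\ell/2}^{\ell/2}p_\ell^\alpha\,dx\to\int_{\mathbb R}p^\alpha dx
\qquad(\ell\to\infty).
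\]
For $\alpha<1$ this follows from
$p^\alpha\le p_\ell^\alpha\le\sum_np(x+n\ell,t)^\alpha$. For $\alpha>1$ it holds
because $p_\ell(\cdot,t)$ is bounded uniformly in $\ell$, while $p_\ell-p\ge0$ and
$\int_{-\ell/2}^{\ell/2}(p_\ell-p)\to0$. This proves both ``if'' statements.

\emph{From the line to periodic solutions.} We use a Gaussian window, as in
\cite{ZFGW}. Let $p$ be the periodic solution starting from $w^{2/\alpha}$, let
$\bar S(t)$ be the average of $p^\alpha$ over a period, and let $\varphi_N$ be the
centered Gaussian density of variance $N$. The heat flow starting from
$\varphi_N\,p(\cdot,0)$ is
\[
u_N(x,t)=\varphi_{N+t}(x)\,p\Big(\frac{Nx}{N+t},\frac{Nt}{N+t}\Big).
\]
A Gaussian of large variance equidistributes modulo the period. Hence
$\int u_N^\alpha/\int\varphi_N^\alpha\to\bar S(t)$ as $N\to\infty$. This proves
both ``only if'' statements for $t>0$, and at $t=0$ by continuity.

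Finally, let $\alpha\in A_k$ and $M>0$. Replace $u_N$ by
$u_N+M^{1/\alpha}\varphi_{N+t}(x-L)$, and let first $L\to\infty$ and then
$N\to\infty$. The limit above becomes $\bar S+M$. So the $k$-th derivative of
$\frac{M}{1-\alpha}\log(1+\bar S/M)$ has the sign in \eqref{eq:sign}. Letting
$M\to\infty$ gives $g_k\ge0$ for all profiles, that is, $\alpha\in\hat A_k$.

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}

A dot denotes $d/d\tau$. Let $\eta$ solve $\ddot\eta+\lambda\dot\eta+2\kappa\eta=0$
with $\eta(0)=0$ and $\dot\eta(0)=1$, and put
\[
\eta_\delta(\tau):=\eta(\tau)-2\delta\int_0^\tau\eta .
\]
Then $\ddot\eta_\delta+\lambda\dot\eta_\delta+2\kappa\eta_\delta=-2\delta$. The
function $\eta_\delta$ is positive just after $0$ and tends to $-\delta/\kappa$, so
it has a first positive zero $\tau_\delta$. This zero is simple. Otherwise
$\ddot\eta_\delta(\tau_\delta)=-2\delta$, and $\eta_\delta$ would be negative just
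before $\tau_\delta$.

Let $\tau(x)$ solve $\tau''=\frac12\dot\eta_\delta(\tau)$ with
$\tau(0)=\tau'(0)=0$. Then $(\tau')^2=\eta_\delta(\tau)$, so $\tau(x)$ oscillates
periodically between the simple zeros $0$ and $\tau_\delta$. For the profile
$w=e^{\tau(x)}$ we have $y=\eta_\delta$, $a=\frac12\dot\eta_\delta$, and
$b=\frac12v\ddot\eta_\delta$. This gives \eqref{eq:ode}. Over one period,
\begin{equation}\label{eq:moments}
\int w^2y^n\,dx=2\int_0^{\tau_\delta}e^{2\tau}\eta_\delta^{\,n-1/2}\,d\tau .
\end{equation}

Let $\tau_*\in(0,\infty]$ be the first positive zero of $\eta$. Then
$\tau_\delta\uparrow\tau_*$ as $\delta\downarrow0$, and $0\le\eta_\delta\le\eta$ on
$[0,\tau_\delta]$. The function $e^{2\tau}\eta^{k-1/2}$ is integrable on
$(0,\tau_*)$. Indeed, if $r^2-\lambda r+2\kappa$ has no real root, then
$\tau_*<\infty$. Otherwise $\eta\le\tau e^{-r_-\tau}$, where the smaller root
satisfies $r_-(k-\frac12)>2$. So \eqref{eq:moments} with $n=k$ has a finite
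positive limit.

Fix $\tau_0\in(0,\tau_*)$. On $[\tau_0,\tau_\delta]$, the inequality
$\eta_\delta\ge0$ gives $\delta\le C\eta$ with $C=(2\int_0^{\tau_0}\eta)^{-1}$.
Hence, for $1\le j\le k-1$,
\[
\delta^je^{2\tau}\eta_\delta^{\,k-j-1/2}\le C^je^{2\tau}\eta^{k-1/2}
\quad\text{on }[\tau_0,\tau_\delta].
\]
The left side tends to $0$ pointwise, and uniformly on $[0,\tau_0]$. Dominated
convergence gives $\delta^j\int w^2y^{k-j}\to0$, which completes the proof.

\end{document}
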